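\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Log canonical Cox rings and linear programming]{Log canonical Cox rings,
varieties of Calabi--Yau type, and linear programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\wt}{\widetilde}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kawamata and Okawa that, in
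characteristic zero, the Mori dream spaces with log canonical Cox ring are
exactly those of Calabi--Yau type. The boundary is found by linear programming
duality and Bertini's theorem, without the minimal model program or geometric
invariant theory. The method also covers varieties of Fano type.
\end{abstract}

\maketitle

\section{Introduction}

The singularities of the Cox ring of a Mori dream space reflect the positivity
of its anticanonical class. Gongyo, Okawa, Sannai and Takagi \cite{gost} showed,
by reduction modulo $p$, that the Cox ring is log terminal precisely when the
variety is of Fano type. The log canonical counterpart is due to Kawamata and
Okawa \cite[Theorem 1.1]{ko}, and its `only if' half was found independently by
Brown \cite{b}. The aim of this note is to give it an elementary proof.

\begin{theo}[Kawamata--Okawa]\label{main}
Let $R$ be a Cox ring of a Mori dream space $X$ defined over a field of
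characteristic zero. The variety $X$ is of Calabi--Yau type if and only if
$\Spec R$ is log canonical.
\end{theo}

The harder half is the `if' direction, where a boundary on $X$ has to be
produced. In \cite{ko} one first shows that $-K_X$ is $\Q$-effective by testing
it against covering families of curves. One then runs a $(-K_X)$-minimal model
program, presents the outcome as a geometric quotient of an open subset of
$\Spec R$, and carries a boundary back through the flips and divisorial
contractions. The proof below needs none of these steps. Its tools are
resolution of singularities, Bertini's theorem and linear programming duality.
It applies directly to every Cox ring of $X$, and it also yields the Fano type
case (Theorem \ref{fano}).

Here is the idea. Fix homogeneous generators of $R$, and let $G_1,\dots,G_N$ be
their divisors on $X$. A prime divisor $E$ over $X$, with log discrepancy
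$A_X(E)$, extends to a family of valuations of $R$ indexed by the linear forms
$\xi$ on $\Cl(X)_\Q$. For these valuations, the log canonicity of $\Spec R$ says
that
\[
\ord_E G_i+\xi(G_i)\ge 0\ \text{ for all } i
\quad\Longrightarrow\quad A_X(E)+\xi(-K_X)\ge 0 .
\]
By duality there are $a_i\ge0$ with $\sum a_iG_i\sim_\Q -K_X$ and
$\ord_E(\sum a_iG_i)\le A_X(E)$. The vector $(a_i)$ may be taken to be a vertex of
a polyhedron that does not depend on $E$. Hence a single linear system
$|{-mK_X}|$ serves for all $E$, and its general member, divided by $m$, is the
boundary. For the `only if' direction we observe that a pluricanonical generator
on $\Spec R$ is a regular function times a form with log poles on
$X\times(\mathbf P^1)^r$.

Several ingredients come from earlier work. Our `only if' argument is a
birational version of the idea in \cite{ko} and \cite{b} of adding the toric
boundary to a toric bundle over $X$. Lemmas \ref{gauss} and \ref{canonical} are
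forms of known computations: see \cite{ps} and \cite[Section 4]{ls} for canonical
divisors and discrepancies under a torus action, and \cite{haku} for the canonical
module of a Cox ring. We prove both lemmas here. Such computations are used in
\cite{ls} and \cite{bglm} to pass log terminality to torus quotients, and the case
of a cone is classical \cite[Lemma 3.1]{kol}. Comparing log discrepancies with
the vanishing orders of anticanonical systems is the point of view of \cite{cp},
and the concluding Bertini argument is standard. What we have not found in the
literature is the use of duality in Step \ref{lpstep} of Proposition
\ref{descent}, which replaces both the nonvanishing argument and the minimal
model program.

The base field $k$ is an arbitrary field of characteristic zero, and valuations
are trivial on $k$. We assume $\dim X>0$, the other case being trivial.

\section{Preliminaries}

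We first fix the terminology. For singularities of pairs we follow \cite{km}.

\begin{defi}
A normal projective variety $X$ is of \emph{Calabi--Yau type} if it carries a
$\Q$-divisor $\Delta\ge0$ with $(X,\Delta)$ log canonical and
$K_X+\Delta\sim_\Q0$. It is of \emph{Fano type} if it carries a $\Q$-divisor
$\Delta\ge0$ with $(X,\Delta)$ klt and $-(K_X+\Delta)$ ample.
\end{defi}

From now on $X$ is a Mori dream space in the sense of \cite{hk}. In particular
it is normal, projective and $\Q$-factorial. Since
$\Pic(X)_\Q=\mathrm N^1(X)_\Q$, one may equally ask above that $K_X+\Delta$ be
numerically trivial.

\begin{defi}
Let $\Gamma\simeq\mathbf Z^r$ be a group of Weil divisors on $X$ for which
$\Gamma_\Q\to\Cl(X)_\Q$ is bijective. The associated \emph{Cox ring} is
\[
R=\bigoplus_{D\in\Gamma}H^0(X,\OO_X(D))\,t^D\ \subset\
k(X)[\Gamma]=k(X)[t_1^{\pm1},\dots,t_r^{\pm1}].
\]
We put $Z=\Spec R$ and $L=k(X)(t_1,\dots,t_r)$.
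\end{defi}

The only further property of Mori dream spaces that we use is that $R$ is a
finitely generated $k$-algebra, for any $\Gamma$ (\cite[Proposition 2.9]{hk},
\cite[Section 2.4]{gost}). We fix nonzero homogeneous generators
\[
s_i=f_it^{D_i}\qquad(i=1,\dots,N).
\]

Next we recall how discrepancies are read off from differential forms. Let $F$
be a function field of transcendence degree $d$ over $k$. An \emph{$m$-form} of
$F$ is a nonzero element $\theta$ of $(\bigwedge^d\Omega_{F/k})^{\otimes m}$, where
$m\geq 1$. A \emph{divisorial valuation} is one of the form $w=c\ord_E$, where
$c\in\Q_{>0}$ and $E$ is a prime divisor on a normal model of $F$. Set
\[
A_\theta(w)=c\Bigl(1+\frac1m\ord_E\theta\Bigr).
\]
For $h\in F^*$ and $l\geq 1$ we have
\begin{equation}\label{twist}
A_{h\theta}(w)=A_\theta(w)+\frac1m w(h),\qquad A_{\theta^l}(w)=A_\theta(w).
\end{equation}
If $V$ is a normal model and $\Delta=-\frac1m\divi_V\theta$, then
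$m(K_V+\Delta)\sim0$, and $A_\theta(\ord_E)$ is the log discrepancy of
$(V,\Delta)$ along $E$ for every divisor $E$ over $V$.

Call $\theta$ \emph{log canonical} (resp.\ \emph{klt}) if $A_\theta(w)\ge0$
(resp.\ $>0$) for all divisorial valuations $w$ of $F$. Thus $X$ is of
Calabi--Yau type exactly when $k(X)$ has a log canonical form $\theta$ with
$\divi_X\theta\le0$. If $V$ is smooth and projective and $\divi_V\theta$ has simple
normal crossing (snc) support, then $\theta$ is log canonical (resp.\ klt) if and
only if all coefficients of $\divi_V\theta$ are $\ge-m$ (resp.\ $>-m$)
\cite[Corollary 2.31]{km}. We refer to this as the \emph{snc criterion}.

Forms and valuations extend from $k(X)$ to $L$ as follows. For an $m$-form
$\eta=f\omega^{\otimes m}$ of $k(X)$, put
\[
\wt\eta=f\Bigl(\omega\wedge\frac{dt_1}{t_1}\wedge\dots\wedge
\frac{dt_r}{t_r}\Bigr)^{\otimes m}.
\]
For a prime divisor $E$ over $X$ and $\xi\in\Hom(\Gamma,\Q)$, let $w_{E,\xi}$ be
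the Gauss valuation of $L$ given by
\[
w_{E,\xi}\Bigl(\sum_D f_Dt^D\Bigr)=\min_D\bigl(\ord_Ef_D+\xi(D)\bigr).
\]

\begin{lem}\label{gauss}
The valuation $w_{E,\xi}$ is divisorial, and
$A_{\wt\eta}(w_{E,\xi})=A_\eta(\ord_E)$.
\end{lem}

\begin{proof}
Write $w=w_{E,\xi}$ and $e=\ord_E\eta$. Take a smooth neighbourhood $U$ of the
generic point of $E$ on which $E$ is smooth with equation $x$ and
$\divi_U\eta=eE$. Choose an integer $q$ so large that all the $y_j=x^qt_j$ have
positive value $c_j=w(y_j)$. On $U\times\mathbf A^r$, with coordinates $y_j$ on the
second factor, $w$ is the monomial valuation along $E\times\{0\}$ with weights
$(1,c_1,\dots,c_r)$ in $(x,y_1,\dots,y_r)$. It is therefore a rational multiple of
the order along the exceptional divisor of a weighted blow-up, and
$A_\sigma(w)=1+\sum c_j$ for any nowhere vanishing regular $m$-form $\sigma$ on
$U\times\mathbf A^r$ (see e.g.\ \cite[Proposition 5.1]{jm}).

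Since $\omega\wedge dx=0$, we may replace $t_j$ by $y_j$ in the definition of
$\wt\eta$. So $\wt\eta=x^e(y_1\cdots y_r)^{-m}\sigma$ for such a $\sigma$, and
\eqref{twist} gives $A_{\wt\eta}(w)=1+e/m$.
\end{proof}

For every sufficiently divisible $m$, the divisor $-mK_X$ is linearly equivalent
to some $D\in\Gamma$. In other words, $k(X)$ has an $m$-form with divisor $-D$.
It gives a pluricanonical generator on $Z$.

\begin{lem}\label{canonical}
The variety $Z$ is normal with function field $L$. Let $\eta$ be an $m$-form of
$k(X)$ with $\divi_X\eta=-D$, where $D\in\Gamma$, and put $\Omega=t^D\wt\eta$. Then
$\divi_Z\Omega=0$. Hence $mK_Z\sim0$, and $Z$ is log canonical (resp.\ log
terminal) if and only if $A_\Omega(w)\ge0$ (resp.\ $>0$) for every divisorial
valuation $w$ of $L$ that is nonnegative on $R$.
\end{lem}

\begin{proof}
Let $H\in\Gamma$ be an ample Cartier divisor. Any homogeneous element of
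$k(X)[\Gamma]$ is multiplied into $R$ by a suitable nonzero element of $R$ of
degree $jH$, $j\gg0$. So $R$ has fraction field $L$, and the $D_i$ generate
$\Gamma$.

For a prime divisor $P$ on $X$ put $w_P=w_{P,\mult_P}$. By definition, $R$ is the
subring of the factorial ring $k(X)[\Gamma]$ on which all the $w_P$ are
nonnegative. Thus $R$ is cut out in $L$ by a family of discrete valuations: those
of the prime elements of $k(X)[\Gamma]$, and the $w_P$. Only finitely many of them
are nonzero on a given element of $L^*$. A domain defined by such a family is
normal, and the valuation of each of its height one primes belongs to the family
\cite[Theorem 12.3]{mat}.

Along a prime element of $k(X)[\Gamma]$, the form $\Omega$ visibly has order zero.
For $w_P$, Lemma \ref{gauss} and \eqref{twist} give
\[
A_\Omega(w_P)=1+\tfrac1m(\ord_P\eta+\mult_PD)=1 .
\]
As $w_P$ has value group $\mathbf Z$, the order of $\Omega$ is again zero.
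\end{proof}

Finally we state linear programming duality in the form that we need.

\begin{lem}\label{lp}
Let $D\in\Gamma$ and $b,b_1,\dots,b_N\in\Q$. Assume that the system
\[
b_i+\xi(D_i)\ge0\qquad(i=1,\dots,N)
\]
has a solution $\xi\in\Hom(\Gamma,\Q)$, and that every solution satisfies
$b+\xi(D)\ge0$ (resp.\ $>0$). Then the polyhedron
\[
\Pi_D=\Bigl\{a\in\Q_{\ge0}^N\ \Big|\ \sum a_iD_i=D\Bigr\}
\]
has a vertex $a$ with $\sum a_ib_i\le b$ (resp.\ $<b$).
\end{lem}

\begin{proof}
The problem of maximizing $-\xi(D)$ subject to $-\xi(D_i)\le b_i$ is feasible and
bounded. So the maximum is attained, and it is $\le b$ (resp.\ $<b$). By the
duality theorem \cite[Section 7.4]{sch}, $\Pi_D$ is nonempty and this maximum
equals the minimum of $\sum a_ib_i$ on $\Pi_D$. Since $\Pi_D$ contains no line, the
minimum is attained at a vertex.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Cox rings of varieties of Calabi--Yau type}
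We begin with the `only if' direction.

\begin{theo}\label{onlyif}
If $X$ is of Calabi--Yau type, then $Z$ is log canonical.
\end{theo}

\begin{proof}
Let $\theta$ be a log canonical $m$-form of $k(X)$ with $\divi_X\theta\le0$.
After replacing $\theta$ by a power, we can take $\eta$, $D$, $\Omega$ as in Lemma
\ref{canonical} with the same $m$. The function $g=\eta/\theta$ satisfies
$D+\divi_Xg=-\divi_X\theta\ge0$. Hence
\[
\Omega=s\,\wt\theta,\qquad\text{where } s=gt^D\in R .
\]

Let $W\to X$ be a projective resolution on which $\divi_W\theta$ has snc support,
and let $B$ be the toric boundary of $(\mathbf P^1)^r$. On the model
$W\times(\mathbf P^1)^r$ of $L$ we have
\[
\divi\wt\theta=(\divi_W\theta)\times(\mathbf P^1)^r-m\,(W\times B).
\]
By the snc criterion, $\wt\theta$ is log canonical. So for every divisorial
valuation $w$ that is nonnegative on $R$,
\begin{equation}\label{sum}
A_\Omega(w)=A_{\wt\theta}(w)+\frac1mw(s)\ge0 .
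\end{equation}
By Lemma \ref{canonical}, $Z$ is log canonical.
\end{proof}

\subsection{Varieties whose Cox rings are log canonical}
We turn to the `if' direction. In the next statement no relation between $\eta$
and $D$ is assumed, so that it can be used again in Section \ref{sec:fano}.

\begin{prop}\label{descent}
Let $\eta$ be an $m$-form of $k(X)$ and let $D\in\Gamma$. Assume that
$A_{t^D\wt\eta}(w)\ge0$ (resp.\ $>0$) for every divisorial valuation $w$ of $L$
that is nonnegative on $R$. Then there are $l\ge1$ and
$0\ne g\in H^0(X,\OO_X(lD))$ such that $\eta^l/g$ is log canonical (resp.\ klt).
\end{prop}

\begin{proof}
The polyhedron $\Pi_D$ has finitely many vertices (a priori possibly none), and
$\Pi_{lD}=l\,\Pi_D$. Replacing $(\eta,D,m)$ by $(\eta^l,lD,lm)$ preserves the
hypothesis. So we may assume that all vertices of $\Pi_D$ are integral and that
$m\ge2$. We show that $l=1$ then works.

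\begin{step}\label{lpstep}
We claim that for each prime divisor $E$ on a resolution $\mu\colon W\to X$ there
is a nonzero $g_E\in H^0(X,\OO_X(D))$ with
\begin{equation}\label{bound}
\ord_Eg_E\le m+\ord_E\eta\qquad(\text{resp.\ }<).
\end{equation}
In particular $H^0(X,\OO_X(D))\ne0$.

Put $b_i=\ord_Ef_i$ and $b=m+\ord_E\eta$. For $\xi\in\Hom(\Gamma,\Q)$, Lemma
\ref{gauss} and \eqref{twist} give
\[
w_{E,\xi}(s_i)=b_i+\xi(D_i),\qquad
m\,A_{t^D\wt\eta}(w_{E,\xi})=b+\xi(D).
\]
The system $b_i+\xi(D_i)\ge0$ has the solution $\xi=\mult_E\mu^*(\,\cdot\,)$,
because the divisors $D_i+\divi_Xf_i$ are effective and $\Q$-Cartier. For any
solution $\xi$, the valuation $w_{E,\xi}$ is nonnegative on
$R=k[s_1,\dots,s_N]$, so $b+\xi(D)\ge0$ (resp.\ $>0$) by hypothesis. Lemma
\ref{lp} now gives a vertex $a$ of $\Pi_D$ with $\sum a_ib_i\le b$ (resp.\ $<b$).
The $a_i$ are nonnegative integers and $\sum a_iD_i=D$. Hence
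$g_E=\prod f_i^{a_i}$ lies in $H^0(X,\OO_X(D))$ and satisfies \eqref{bound}.
\end{step}

\begin{step}
We show that a general $g\in H^0(X,\OO_X(D))$ has the required property.

Choose a projective resolution $W\to X$ such that the functions in
$H^0(X,\OO_X(D))$ generate an invertible subsheaf $\OO_W(M)$ of $k(X)$, and such
that $\Sigma=\Supp M\cup\Supp\divi_W\eta$ is snc. For each prime divisor $E$ on
$W$ we have $\mult_EM\ge-\ord_Eg_E$. By \eqref{bound}, all coefficients of
$\divi_W\eta+M$ are therefore $\ge-m$ (resp.\ $>-m$).

The divisors $M_g=M+\divi_Wg$ form a linear system without base points. By
Bertini's theorem, for general $g$ the divisor $M_g$ is reduced (possibly zero)
and has no component in $\Sigma$, and $\Sigma+M_g$ is snc. Such a $g$ exists over
$k$, since $k$ is infinite. Then
\[
\divi_W(\eta/g)=(\divi_W\eta+M)-M_g
\]
has snc support, and the components of $M_g$ occur in it with coefficient
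$-1>-m$. The snc criterion finishes the proof.\qedhere
\end{step}
\end{proof}

\begin{theo}\label{if}
If $Z$ is log canonical, then $X$ is of Calabi--Yau type.
\end{theo}

\begin{proof}
Take $\eta$ and $D$ as in Lemma \ref{canonical}. By that lemma, Proposition
\ref{descent} applies. It gives a log canonical form $\eta^l/g$ with
\[
\divi_X(\eta^l/g)=-(lD+\divi_Xg)\le0.\qedhere
\]
\end{proof}

Theorems \ref{onlyif} and \ref{if} together prove Theorem \ref{main}.

\section{The Fano type case revisited}\label{sec:fano}

Keeping track of strict inequalities gives the result below. Since
$\Q$-factorial varieties of Fano type are Mori dream spaces
\cite[Corollary 1.3.2]{bchm}, it recovers \cite[Theorem 1.1]{gost}.

\begin{theo}[Gongyo--Okawa--Sannai--Takagi]\label{fano}
The Mori dream space $X$ is of Fano type if and only if $Z$ is log terminal.
\end{theo}

\begin{proof}
Suppose that $(X,\Delta_0)$ is klt with $\Delta_0\geq0$ and $-(K_X+\Delta_0)$ ample.
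Put $G=\sum(D_i+\divi_Xf_i)$. For a small rational $\epsilon>0$, the divisor
$\Delta_0+\epsilon G$ has the same properties as $\Delta_0$. Adding a general ample
$\Q$-divisor, we get a klt pair $(X,\Delta)$ with $K_X+\Delta\sim_\Q0$ and
$\Delta\ge\epsilon G$. Run the proof of Theorem \ref{onlyif} with
$\divi_X\theta=-m\Delta$ and $m\epsilon\ge1$. Then $s_1\cdots s_N$ divides $s$ in
$R$.

We check that the two terms in \eqref{sum} cannot both vanish. Assume
$A_{\wt\theta}(w)=0$. The log canonical centres of an snc pair are the strata of
its coefficient one part \cite[Section 2.1]{kol}. As $\theta$ is klt, the centre of
$w$ on $W\times(\mathbf P^1)^r$ is thus $W\times S$ for a stratum $S$ of $B$. So $w$
is trivial on $k(X)$, and $w(t_j)\ne0$ for some $j$. The $D_i$ generate $\Gamma$,
hence $w(s_i)=w(t^{D_i})\ne0$ for some $i$. Since $w$ is nonnegative on $R$, we get
$w(s)\ge w(s_i)>0$. Therefore $Z$ is log terminal.

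Conversely, suppose that $Z$ is log terminal. Choose an ample $H\in\Gamma$ and a
nonzero $h=ft^H\in R$. Take $\eta$, $D$, $\Omega$ as in Lemma \ref{canonical}, with
$m$ so large that $(Z,\frac1m\divi_Zh)$ is klt. The log discrepancies of this pair
are computed by the form $\Omega/h=t^{D-H}\,\wt\eta/f$. Proposition \ref{descent},
applied to $\eta/f$ and $D-H$, gives $l\geq1$ and
$0\neq g\in H^0(X,\OO_X(l(D-H)))$ such that $\theta=(\eta/f)^l/g$ is klt. We have
\[
-\frac1{lm}\divi_X\theta=\Delta+\frac1m(H+\divi_Xf),\qquad
\Delta=\frac{l(D-H)+\divi_Xg}{lm},
\]
and both summands are effective. Hence $(X,\Delta)$ is klt, and
$-(K_X+\Delta)\sim_\Q\frac1mH$ is ample.
\end{proof}

\end{document}
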